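# POLYNOMIAL CONVEXITY OF FOUR CONGRUENT BALLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kallin showed in 1964 that three disjoint closed balls in $\mathbf C^n$ have a polynomially convex union. The question for four balls has remained open. We answer it affirmatively for balls of equal radius, in every dimension and for every position of the centres. More generally, it is enough that $|c_j-c_k|^2>2(r_j^2+r_k^2)$ for each pair of balls. The proof applies the Hahn–Banach Theorem to a winding condition for quadratic polynomials. The case of arbitrary radii is not decided here, but we show that it cannot be settled by separating the balls with polynomials of bounded degree.

**Table of contents.**

1. The Four Balls Problem
2. A Winding Condition and its Dual
3. The Proof of the Main Theorem
4. Balls of Very Different Sizes

## 1. The Four Balls Problem

The polynomial hull $\widehat K$ of a compact set $K\subset\mathbf C^n$ consists of the points $x$ with $|P(x)|\le\sup_K|P|$ for all polynomials $P$. The set $K$ is polynomially convex if $\widehat K=K$.

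The union of two disjoint compact convex sets is always polynomially convex. For three convex sets this can fail [K], [KK], [BF], but for Euclidean balls there is the following classical result.

**Theorem 1.1 (Kallin [K]).** *The union of three pairwise disjoint closed balls in $\mathbf C^n$ is polynomially convex.*

The problem for four balls is recorded as open in [L], [N] and [G]. Khudaiberganov [Kh] treated any number of balls with centres in $\mathbf R^n$, and Gorai [G] treated further special positions of the centres. Nemirovski [N], using [DS], proved that every finite union of disjoint closed balls is rationally convex. To our knowledge, polynomial convexity was unknown even for four balls of the same radius.

**Definition 1.2.** Closed balls $B_j$ with centres $c_j$ and radii $r_j$ are **quadratically separated** if
$$\delta_{jk}\ \equiv\ |c_j-c_k|^2-2r_j^2-2r_k^2\ >\ 0\qquad\text{for all } j\ne k .$$

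**Example 1.3.** Since $2r_j^2+2r_k^2=(r_j+r_k)^2+(r_j-r_k)^2$, such balls are pairwise disjoint. Conversely, disjoint balls are quadratically separated as soon as
$$\operatorname{dist}(B_j,B_k)\ \ge\ \frac{(r_j-r_k)^2}{2(r_j+r_k)}\qquad\text{for all } j\neq k.$$
For balls of equal radius the two notions coincide.

**Main Theorem 1.4.** *The union of four quadratically separated closed balls in $\mathbf C^n$ is polynomially convex. In particular, this holds for any four pairwise disjoint closed balls of the same radius.*

This falls short of the full problem, since it does not cover balls of different radii which nearly touch. Kallin's proof and ours both rest on polynomials of degree two. The next result shows that the remaining case needs something else.

**Theorem 1.5.** *For every $D$ there are four pairwise disjoint closed balls in $\mathbf C^2$ whose union $K$ has the following properties.*

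1. *$Q(K)$ is connected for every polynomial $Q$ of degree $\le D$.*
2. *Every loop of polynomials of degree $\le D$ without zeros on $K$ has the same winding number on all four balls.*

The plan for the Main Theorem comes from Harvey and Lawson's proof [HL] of the Alexander–Wermer Theorem [AW]: dualize a winding condition by the Hahn–Banach Theorem, then study the positive object which results. Here that object is a measure on the balls, and in §2 we compress it to a small matrix. In §3 we attach a sign to these matrices and use it to find a loop of quadrics winding around one ball only. Theorem 1.5 is proved in §4.

**Note.** We write $\langle z,w\rangle=\sum z_a\overline{w_a}$ and
$$\omega_{jk}=2\operatorname{Im}\langle c_k,c_j\rangle,\qquad A_{jkl}=\omega_{jk}+\omega_{kl}+\omega_{lj}.$$
The uniform closure of the polynomials on $K$ is denoted by $P(K)$.

## 2. A Winding Condition and its Dual

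In this section $K$ is the union of pairwise disjoint closed balls $B_1,\dots,B_N$.

**Definition 2.1.** A point $t\in\mathbf R^N$ is **free** if there is a polynomial $Q$ of degree $\le2$ with
$$\operatorname{Re}\,(e^{2it_j}Q)>0\quad\text{on } B_j,\qquad j=1,\dots,N. \tag{2.1}$$
We say that $K$ satisfies the **winding condition** if a path of free points joins $0$ to $(\pi,0,\dots,0)$.

**Example 2.2.** Every point of the open convex set
$$Z=\{t: |t_j-t_k|<\pi/2\ \text{ for all } j,k\}$$
is free, because a constant $Q$ satisfies (2.1). The same is true of $Z+(\pi,0,\dots,0)$.

The next proposition is a form of a standard fact: in a commutative Banach algebra, a path of invertible elements starting at $1$ has a logarithm.

**Proposition 2.3.** *If $K$ satisfies the winding condition, then $\widehat K=B_1\cup\widehat{K'}$, where $K'=B_2\cup\dots\cup B_N$.*

**Proof.** Let $t(s)$, $0\le s\le1$, be the path. Condition (2.1) is open in $t$ and convex in $Q$. A partition of unity therefore gives a continuous family $Q_s$ satisfying (2.1) at $t(s)$, with $Q_0=Q_1=1$.

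Let $F_s$ be the continuous logarithm of $Q_s$ on $[0,1]\times K$ with $F_0=0$. If $|s-s'|$ is small, uniformly in $s'$, then $F_s-F_{s'}$ is a convergent power series in $Q_se^{-F_{s'}}-1$. After finitely many steps we find that $F_1\in P(K)$.

By continuity, $|\operatorname{Im}F_s+2t_j(s)|<\pi/2$ on $B_j$ for all $s$. Hence $F_1=-2\pi i$ on $B_1$ and $F_1=0$ on $K'$. So the characteristic function $\chi$ of $B_1$ belongs to $P(K)$.

Evaluation at a point $x\in\widehat K$ extends to a homomorphism $P(K)\to\mathbf C$ of norm one, which sends $\chi$ to $1$ or to $0$. Applying it to $\chi P$ or to $(1-\chi)P$, for all polynomials $P$, gives $x\in\widehat{B_1}=B_1$ or $x\in\widehat{K'}$. ∎

We now describe what prevents a point from being free. For $t\in\mathbf R^N$ and a real skew-symmetric $N\times N$ matrix $g$, set
$$y_{jk}=g_{jk}\sin(t_j-t_k),\qquad f_{jk}=g_{jk}\cos(t_j-t_k),\qquad m_j=\sum_k y_{jk}.$$
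Then $y$ is symmetric and $f$ is skew-symmetric.

**Definition 2.4.** The matrix $g$ is an **obstruction at $t$** if the following hold.

(a) $\sum_jm_j=1$, and $\sum_kf_{jk}=0$ for each $j$.

(b) For all $\xi\in\mathbf C^N$,
$$H(\xi)\ \equiv\ \sum_jm_j|\xi_j|^2+2\sum_{j<k}g_{jk}\operatorname{Im}(\overline{\xi_j}\,\xi_k)\ \ge\ 0 .$$

(c) $E\equiv\sum_{j<k}\,(y_{jk}\delta_{jk}+f_{jk}\omega_{jk})\ \le\ 0.$

Let $G(t)$ be the set of obstructions at $t$. Condition (b) implies
$$m_j\ge0,\qquad g_{jk}^2\le m_jm_k. \tag{2.2}$$
Each $G(t)$ is convex. By (2.2), the set of pairs $(t,g)$ with $g\in G(t)$ and $t$ in a given compact set is compact.

The equations $m_j=\sum_ky_{jk}$ and $\sum_kf_{jk}=0$ are together equivalent to
$$m_je^{it_j}=i\sum_kg_{jk}e^{it_k}. \tag{2.3}$$
Multiplying by $e^{it_j}$ and summing over $j$ gives
$$\sum_jm_je^{2it_j}=0. \tag{2.4}$$

**Theorem 2.5 (Duality).** *If $t$ is not free, then $G(t)\neq\emptyset$.*

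**Proof.** Let $\chi_j$ be the characteristic function of $B_j$ and put $\sigma=\sum e^{it_j}\chi_j$. The real vector space $\{\operatorname{Re}(\sigma^2Q):\deg Q\le2\}$ misses the open cone of strictly positive continuous functions on $K$. By the Hahn–Banach Theorem it is annihilated by a probability measure $\mu$ on $K$. Replacing $Q$ by $iQ$, we get
$$\int\sigma^2Q\,d\mu=0\qquad\text{whenever }\deg Q\le2. \tag{2.5}$$

Let $W\subset L^2(\mu)$ be the span of $\sigma,\sigma z_1,\dots,\sigma z_n$. Equation (2.5) says that $W$ is orthogonal to its conjugate $\overline W$. Let $S$ be the orthogonal projection onto $W$ minus the orthogonal projection onto $\overline W$. Then $S$ is self-adjoint, and
$$\overline{Sh}=-S\overline h,\qquad 0\le I-S\le2I,\qquad (I-S)W=0 .$$

Define $g$ by $ig_{jk}=(S\chi_k,\chi_j)$. Since the $\chi_j$ are real, $g$ is real and skew-symmetric. Pairing $(I-S)\sigma=0$ with $\chi_j$ gives (2.3) with $\mu(B_j)$ in place of $m_j$. Hence $m_j=\mu(B_j)$, and (a) holds. For $h=\sum\xi_j\chi_j$ we have $((I-S)h,h)=H(\xi)$, which proves (b).

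For (c), fix a coordinate $a$ and take $\xi_j=e^{it_j}c_{j,a}$. Since $I-S$ annihilates $\sigma z_a$,
$$H(\xi)\ \le\ 2\|h-\sigma z_a\|^2\ =\ 2\sum_j\int_{B_j}|z_a-c_{j,a}|^2\,d\mu .$$
Now sum over $a$. The left side becomes
$$\sum_jm_j|c_j|^2+2\sum_{j<k}\big(f_{jk}\operatorname{Im}\langle c_k,c_j\rangle-y_{jk}\operatorname{Re}\langle c_k,c_j\rangle\big)=\sum_{j<k}\big(y_{jk}|c_j-c_k|^2+f_{jk}\omega_{jk}\big).$$
The right side is at most
$$2\sum_j m_jr_j^2=\sum_{j<k}y_{jk}(2r_j^2+2r_k^2).$$
This is (c). ∎

## 3. The Proof of the Main Theorem

From now on $N=4$ and all $\delta_{jk}>0$. We first choose the ball which is to be split off.

**Lemma 3.1.** *The balls can be numbered so that one of the following holds.*

**Case I.** $A_{123},A_{134},A_{124},A_{234}\ge0$, *and*
$$A_{124}+\delta_{14}\ge A_{123}+\delta_{23},\qquad A_{124}+\delta_{12}\ge A_{134}+\delta_{34}.$$

**Case II.** $A_{123},A_{134}\ge0\ge A_{234}$, *and*
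$$\delta_{13}+\delta_{24}\le\min(\delta_{12}+\delta_{34},\ \delta_{14}+\delta_{23}).$$

**Proof.** We have $A_{jkl}=2\operatorname{Im}\langle c_l-c_j,c_k-c_j\rangle$. The differences of the centres span a real space of dimension at most three. On such a space every alternating 2-form is the pull-back of the area form under a linear map to $\mathbf R^2$. So there are points $p_1,\dots,p_4\in\mathbf R^2$ such that $A_{jkl}$ is the signed area of the triangle $p_jp_kp_l$.

The desired inequalities are not strict, and there are only finitely many numberings. We may therefore perturb the $p_j$, keeping the $\delta_{jk}$ fixed, and assume that no three are collinear.

If the $p_j$ form a convex quadrilateral, number them counterclockwise. Start at a vertex $j$ for which $A_{j-1,j,j+1}+\delta_{j-1,j}+\delta_{j,j+1}$ is largest. This gives Case I.

Otherwise call the interior point $p_3$, and call the others $p_1,p_2,p_4$ in counterclockwise order. A cyclic permutation of $1,2,4$ makes $\delta_{13}+\delta_{24}$ the smallest of the three sums. This gives Case II. ∎

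We shall look for free points in the triangle
$$\Delta=\Big\{t=\big(\tfrac\pi2,\ v+u,\ v,\ v-u\big)\ :\ |v|\le u\le\tfrac\pi4\Big\}.$$
Its **vertex** is the point $u=v=0$, its **sides** are $v=\pm u$, and its **base** is $u=\pi/4$.

Let $t\in\Delta$ and $g\in G(t)$. For $k\ge2$ we have $y_{1k}=g_{1k}\cos t_k$ and $f_{1k}=g_{1k}\sin t_k$. The imaginary and real parts of (2.3) read
$$m_k\sin t_k=\sum_{l\ge2}g_{kl}\cos t_l, \tag{3.1}$$
$$g_{1k}=m_k\cos t_k+\sum_{l\ge2}g_{kl}\sin t_l. \tag{3.2}$$
Since $\omega_{jk}=A_{1jk}+\omega_{1k}-\omega_{1j}$, condition (a) gives
$$E=\sum_{j<k}y_{jk}\delta_{jk}+f_{23}A_{123}+f_{34}A_{134}+f_{24}A_{124}. \tag{3.3}$$
Note that $\sum_{j<k}y_{jk}=\frac12$. So the first sum in (3.3) is strictly positive whenever all $y_{jk}\ge0$.

**Lemma 3.2.** *If $\{j,k,l\}=\{2,3,4\}$, then $y_{1j}+y_{kl}\ge0$.*

**Proof.** Take $\xi_1=0$, $\xi_j=\cos t_j$, $\xi_k=i\sin t_k$ and $\xi_l=i\sin t_l$. With $X=\cos t_j\,(g_{jk}\sin t_k+g_{jl}\sin t_l)$ we have
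$$0\le H(\xi)=\big(m_j\cos^2t_j+X\big)+\big(m_k\sin^2t_k+m_l\sin^2t_l+X\big).$$
The first bracket equals $y_{1j}$ by (3.2), and the second equals $y_{kl}$ by (3.1). ∎

Now define
$$\gamma(g)=\max(g_{23},g_{34})\ \text{ in Case I},\qquad\gamma(g)=g_{24}\ \text{ in Case II}.$$

**Proposition 3.3.** *Let $t\in\Delta$ and $g\in G(t)$. Then:*

(i) *If $t$ is the vertex, then $\gamma(g)<0$.*

(ii) *If $t$ lies on a side, then $t$ is the vertex.*

(iii) *$\gamma(g)\ne0$.*

(iv) *If $t$ lies on the base, then $\gamma(g)>0$.*

**Proof of (i).** At the vertex, $y_{jk}=0$, $y_{1k}=m_k$ and $f_{1k}=0$ for $j,k\ge2$. By (a), $g_{23}=g_{34}=-g_{24}$. Since $A_{123}+A_{134}-A_{124}=A_{234}$,
$$0\ge E=\sum_{k\ge2}m_k\delta_{1k}+g_{23}A_{234}.$$
Hence $g_{23}A_{234}<0$. In either case this gives $\gamma(g)<0$. ∎

**Proof of (ii).** Suppose $v=u>0$. The imaginary part of (2.4) is $m_2\sin4u+m_3\sin2u=0$. So $m_3=0$, and either $m_2=0$ or $u=\pi/4$.

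By (2.2) all $g_{3k}$ vanish, and in both alternatives $y_{12}=f_{24}=0$. Also $f_{14}=0$, so $f=0$ by (a). Thus $E=m_1\delta_{14}+m_2\delta_{24}>0$, contrary to (c).

For $v=-u<0$, exchange the indices $2$ and $4$ in this argument. ∎

In the rest of the proof we may assume $|v|<u$. Then $t_2$ and $-t_4$ lie in $(0,\pi/2)$, and
$$y_{12}=f_{12}\cot t_2,\quad y_{14}=f_{41}\cot|t_4|,\quad y_{23}=f_{23}\tan u,\quad y_{34}=f_{34}\tan u. \tag{3.4}$$

**Proof of (iii) in Case I.** Suppose $\gamma(g)=0$. By (3.1),
$$m_3\sin v=g_{34}\cos t_4-g_{23}\cos t_2 .$$
So either $g_{34}=0\ge g_{23}$ and $v\ge0$, or $g_{23}=0\ge g_{34}$ and $v\le0$.

Consider the first alternative, and put $F=f_{32}\ge0$. Lemma 3.2 gives $y_{12}\ge0$, and so $f_{12}\ge0$. By (a),
$$f_{41}=f_{24}=f_{12}+F\ge F .$$
Since $u\le\pi/4$ and $|t_4|=u-v\le\pi/4$, (3.4) gives
$$y_{14}\ge F,\qquad y_{23}\ge-F,\qquad y_{13}=m_3+F\tan u\ge0 .$$
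Also $y_{24}\ge0$, by (3.1) with $k=4$. Substituting in (3.3), we get
$$E\ \ge\ y_{12}\delta_{12}+y_{13}\delta_{13}+(y_{14}-F)\delta_{14}+y_{24}\delta_{24}+F\,(A_{124}+\delta_{14}-A_{123}-\delta_{23}).$$
Every term on the right is non-negative. If $F>0$, then $y_{13}>0$. If $F=0$, the right side is $\sum_{j<k} y_{jk}\delta_{jk}$ with all $y_{jk}\ge0$. Either way $E>0$, contrary to (c).

In the second alternative put $F=f_{43}\ge0$. The same steps give $y_{14},y_{24}\ge0$ and $f_{12}=f_{24}=f_{41}+F\ge F$. Now $t_2\le\pi/4$, so $y_{12}\ge F$, $y_{34}\ge-F$ and $y_{13}=m_3+F\tan u$. Hence
$$E\ \ge\ (y_{12}-F)\delta_{12}+y_{13}\delta_{13}+y_{14}\delta_{14}+y_{24}\delta_{24}+F\,(A_{124}+\delta_{12}-A_{134}-\delta_{34})\ >\ 0,$$
again a contradiction. ∎

**Proof of (iii) in Case II.** Suppose $g_{24}=0$. Equation (3.1) with $k=2$ and $k=4$ gives $g_{23}\ge0$ and $g_{34}\ge0$. By (a), $f_{12}=f_{23}\ge0$ and $f_{41}=f_{34}\ge0$. So the four numbers in (3.4) are non-negative, and $y_{13}\ge0$ by Lemma 3.2. Then (3.3) gives $E>0$, contrary to (c). ∎

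**Proof of (iv).** On the base $t_2-t_4=\pi/2$, so $f_{24}=0$ and $y_{24}=g_{24}$. By (a) and (3.4),
$$f_{12}=f_{23}=y_{23},\qquad f_{41}=f_{34}=y_{34},\qquad y_{12}=y_{23}\cot t_2,\qquad y_{14}=y_{34}\tan t_2 .$$
Put $\lambda=(1+\cot t_2)^{-1}\in(0,1)$. The definitions of $m_2$ and $m_4$ then give
$$\begin{aligned}y_{23}&=\lambda(m_2-g_{24}),&\quad y_{12}&=(1-\lambda)(m_2-g_{24}),\\ y_{14}&=\lambda(m_4-g_{24}),& y_{34}&=(1-\lambda)(m_4-g_{24}).\end{aligned} \tag{3.5}$$
By (iii) it suffices to exclude $\gamma(g)<0$.

In Case I, $\gamma(g)<0$ means $y_{23},y_{34}<0$. By (3.5), $g_{24}>m_2$ and $g_{24}>m_4$. This contradicts (2.2).

In Case II, $\gamma(g)<0$ means $g_{24}=-\tau$ with $\tau>0$. Then $f_{23},f_{34}>0$ by (3.5), and $y_{13}\geq\tau$ by Lemma 3.2. From (3.3), (3.5) and Lemma 3.1,
$$E\ \ge\ \tau\big[\lambda(\delta_{14}+\delta_{23})+(1-\lambda)(\delta_{12}+\delta_{34})-\delta_{24}\big]\ \ge\ \tau\delta_{13}\ >\ 0 .$$
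This contradicts (c). ∎

**Completion of the proof.** Let $\Delta^\pm$ be the set of $t\in\Delta$ for which some $g\in G(t)$ has $\pm\gamma(g)\ge0$. Both sets are compact. They are disjoint, because $G(t)$ is connected and the continuous function $\gamma$ does not vanish on it. By Theorem 2.5, every point of $\Delta$ outside $\Delta^+\cup\Delta^-$ is free.

By Proposition 3.3 the compact sets
$$\Delta^-\cup\{\text{vertex}\}\qquad\text{and}\qquad\Delta^+\cup\text{base}$$
are also disjoint. Choose a smooth function $\psi$ on the plane of $\Delta$ which equals $-1$ on the first and $+1$ on the second. Choose a number in $(-1,1)$ which is a regular value of $\psi$ and of its restrictions to the two sides.

The corresponding level set in $\Delta$ is a compact 1-manifold of free points. Its boundary lies on the sides, with an odd number of points on each. So one of its components is an arc from a point $t'$ on the side $v=u$ to a point $t''$ on the side $v=-u$.

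For some $u',u''\in(0,\pi/4)$ we have
$$t'=(\tfrac\pi2,\,2u',\,u',\,0),\qquad t''-(\pi,0,0,0)=(-\tfrac\pi2,\,0,\,-u'',\,-2u'').$$
Both of these points lie in the closure of $Z$. By Example 2.2, the segments from $0$ to $t'$ and from $t''$ to $(\pi,0,0,0)$ consist of free points. Thus $K$ satisfies the winding condition. Proposition 2.3 and Theorem 1.1 now give
$$\widehat K=B_1\cup\widehat{K'}=K. \qquad ∎$$

## 4. Balls of Very Different Sizes

We turn to Theorem 1.5. Use coordinates $(z,w)$ in $\mathbf C^2$, and let $\zeta_1,\zeta_2,\zeta_3$ be the cube roots of unity. For $R>1$ let $B_0$ be the ball with centre $(0,-R)$ and radius $R$. For $j=1,2,3$ let $B_j$ be the ball of radius $\frac12$ which touches $B_0$ from outside at
$$q_j=\big(\zeta_j,\ \sqrt{R^2-1}-R\big).$$
The centres of the three small balls are more than $\sqrt3$ apart, so these balls are pairwise disjoint.

**Lemma 4.1.** *Fix $D$. If $R$ is large enough, then a polynomial of degree $\le D$ with no zero in the interiors of $B_0,\dots,B_3$ does not vanish at any $q_j$.*

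**Proof.** Suppose there are counterexamples for a sequence $R\to\infty$. Write them in the variables $z$ and $W=2Rw$, and normalize their coefficients. A subsequence converges to a polynomial $P(z,W)\not\equiv0$ with $P(\zeta_j,-1)=0$ for some $j$.

The interior of $B_0$ is given by $|z|^2+\operatorname{Re}W+|W|^2/(4R^2)<0$. It increases to
$$\Sigma=\{\operatorname{Re}W<-|z|^2\}.$$
By Hurwitz's Theorem, $P$ has no zeros in $\Sigma$. In particular $P(z,\cdot)\not\equiv0$ for every $z$.

The line $z=\zeta_j$ meets the interior of $B_j$ in a $W$-disk of radius $\sqrt{R^2-1}$, whose leftmost point tends to $-1$. By Hurwitz's Theorem again, $P(\zeta_j,\cdot)$ has no zeros with $\operatorname{Re}W>-1$. Therefore
$$\text{all zeros of } P(\zeta_j,\cdot)\text{ lie on the line }\operatorname{Re}W=-1,\qquad j=1,2,3. \tag{4.1}$$

Write $P=a_m(z)W^m+\dots+a_0(z)$ with $a_m\not\equiv0$. Here $m\ge1$, since some $P(\zeta_j,\cdot)$ has a zero. As $W\to-\infty$ along the real axis, $W^{-m}P(\cdot,W)$ tends to $a_m$ and is eventually free of zeros on any given disk. So $a_m$ has no zeros and is constant.

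The sum $h(z)$ of the roots of $P(z,\cdot)$ is therefore a polynomial. Since $P\ne0$ on $\Sigma$,
$$\varphi(z)\equiv\operatorname{Re}h(z)+m|z|^2\ge0\qquad\text{on }\mathbf C.$$
This forces $\deg h\le2$. Thus $\varphi$ is a non-negative real quadratic polynomial, and its zero set is a real affine subspace. By (4.1) that subspace contains the three non-collinear points $\zeta_j$. Hence $\varphi\equiv0$, which is impossible because its Laplacian is $4m$. ∎

**Proof of Theorem 1.5.** Fix $R$ as in Lemma 4.1. Decrease each of the four radii by $\epsilon$, keeping the centres, and let $K_\epsilon$ be the union of the resulting disjoint balls. Let $L_\epsilon$ be the union of $K_\epsilon$ with the three shortest segments joining the large ball to the small ones. The set $L_\epsilon$ is connected.

We claim that for small $\epsilon$, every polynomial of degree $\le D$ without zeros on $K_\epsilon$ is without zeros on $L_\epsilon$. Otherwise, normalize a sequence of counterexamples and let $\epsilon\to0$. A limit is a non-zero polynomial which vanishes at some $q_j$. By Hurwitz's Theorem it has no zeros in the four open balls, contrary to Lemma 4.1.

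Fix such an $\epsilon$. Applying the claim to $Q-a$, for all constants $a$, shows that $Q(K_\epsilon)=Q(L_\epsilon)$ whenever $\deg Q\le D$. This set is connected, which proves (1).

A loop $Q_s$ as in (2) has no zeros on $L_\epsilon$. So the winding number of $s\mapsto Q_s(x)$ is the same for all $x\in L_\epsilon$, which proves (2). ∎
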